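\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\tB}{\widetilde B}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Joint Distribution of Offspring and Generation Numbers in Branching Models of Earthquake Triggering, at and away from Criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the branching process behind the ETAS model of triggered seismicity when the density of fertilities decays as $1/\mu^{1+\gamma}$ with $1<\gamma<2$. At criticality, the total number $r$ of aftershocks and the number $g$ of generations are known to follow two power laws. We determine their joint distribution. As $r\to\infty$, we obtain the law of $g$ at fixed $r$ with vanishing total variation error, for any branching ratio $n\le1$ bounded away from $0$ and any mainshock magnitude, both of which may vary with $r$. There are three regimes. In the range $R_1\lesssim r\lesssim R_2$ where the anomalous size exponent holds, $g$ is of order $r^{1-1/\gamma}$ and follows a two-parameter scaling law. Outside this range, a sequence that is smaller than average for its mainshock has the depth of an unconditioned cascade with a renormalized branching ratio. A sequence that is larger than average has the depth of an unconditioned cascade to which one large aftershock is added at a geometrically distributed generation. Close to criticality, the last case gives $g\ln(1/n)=\ln(r/R_2)+O(1)$, with an explicit law for the remainder. Conversely, at fixed $g\gg1/(1-n)$, the size grows as $g^{1/(\gamma-1)}$ and obeys a one-sided stable local limit theorem.
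\end{abstract}

\section{Introduction}

An aftershock can have aftershocks of its own, so that a seismic sequence has a genealogy. In the Epidemic-Type Aftershock Sequence (ETAS) model \cite{Ogata}, this genealogy is a Galton--Watson tree. The Gutenberg--Richter law $10^{-bm}$ and the productivity law $10^{\alpha m}$ give the fertility of an event a power law tail with exponent $\gamma=b/\alpha$. Usual estimates put $\gamma$ between $1$ and $2$, where the variance is infinite.

Saichev, Helmstetter and Sornette \cite{SHS} studied two global properties of such a cascade, its number $r$ of aftershocks and its number $g$ of generations. At the critical branching ratio $n=1$, they found
\be
p_r(r)\sim r^{-1-1/\gamma},\qquad p_g(g)\sim g^{-1-1/(\gamma-1)} \label{old}
\ee
(see also \cite{Goh}, and \cite{Slack} for the survival probability). For $n<1$, they showed that the first law holds between two sizes $R_1$ and $R_2$, and gives way to $r^{-1-\gamma}$ beyond $R_2$.

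These two laws do not say how deep a sequence of a given size is. Depth at given size is, however, what is used to separate burst-like from swarm-like clusters \cite{ZBZ}. Bar\'o \cite{Baro} simulated the relation between size and mean leaf depth in the ETAS model. He found an apparent exponent that depends on both $\gamma$ and $n$, and left a derivation as an open question.

Probability theory provides answers in two limits. At $n=1$, Duquesne \cite{Duquesne} proved that a tree conditioned on its size rescales to the stable tree, so that $g/r^{1-1/\gamma}$ converges in distribution. Chaumont and Pardo \cite{CP} extended this to forests of order $r^{1/\gamma}$ trees. At fixed $n<1$, a single vertex has a macroscopic number of daughters, a phenomenon called condensation \cite{JS,Janson}. Kortchemski \cite{Kort} showed that this vertex sits at a geometrically distributed generation and that $g=\ln r/\ln(1/n)+O(1)$. Stufler \cite{Stufler} refined the description of these trees, and Kortchemski and Vetter \cite{KV} treated $\gamma=1$. More is known when the variance is finite: there are local limit theorems for the height \cite{FGOR,KP}, limit laws for forests with many trees \cite{Pavlov}, and limit laws for the size given the extinction time \cite{Pakes}. The infinite variance results above keep the offspring law fixed as $r\to\infty$. They do not describe how the power law for $g$ turns into a logarithm, nor do they cover the sequences of large mainshocks. Both questions matter for seismicity, where $n$ can be close to $1$ and the mainshock fertility ranges over many decades.

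The purpose of this paper is to give the joint law of $r$ and $g$ over the whole range of $n$ and of mainshock fertilities. Our approximations hold for the individual probabilities of each value of $g$, with an error whose sum over $g$ tends to zero.

\section{Model and main results}

Each aftershock carries an independent mark $\mu>0$, whose density satisfies
\[
p_\mu(\mu)\sim A\,\mu^{-1-\gamma}\quad(\mu\to\infty),\qquad 1<\gamma<2 .
\]
It has a Poisson number $\xi$ of daughters with mean $\Phi=\kappa\mu$, which we call its fertility. The ETAS model is the case $p_\mu=\gamma\mu^{-1-\gamma}$ for $\mu\ge1$. The branching ratio $n=\kappa\E\mu$ varies in $[n_0,1]$, with $n_0>0$ fixed. We write $\ep=1-n$ and $\beta=1/(\gamma-1)$. The density of $\Phi$ obeys
\be
f(x)\sim\frac{\nu^\gamma}{\Gamma(-\gamma)}\,x^{-1-\gamma},\qquad \nu=\kappa[A\Gamma(-\gamma)]^{1/\gamma}. \label{f}
\ee
The mainshock has a Poisson number $X$ of daughters with arbitrary mean $\lambda>0$. Let $R$ be the total number of its aftershocks and $H$ the number of their generations. We set $p_\lambda(r)=\Pr(R=r)$ and $p(g|r)=\Pr(H=g\,|\,R=r)$, and write $R_x,H_x$ for an unconditioned cascade whose mainshock has fertility $x$.

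A \emph{branch} is a daughter of the mainshock together with her descendants. It has $T\ge1$ events and $D\ge1$ generations. With $G(w)=\E w^\xi$ and $q_g=\Pr(D>g)$,
\be
q_0=1,\qquad q_{g+1}=1-G(1-q_g),\qquad \Pr(H\le g)=e^{-\lambda q_g}. \label{q}
\ee
For $0<\theta\le1$, put $G_\theta(w)=G(\theta w)/G(\theta)$ and $n_\theta=G_\theta'(1)$. Let $q^\theta_g$ be given by the recurrence (\ref{q}) with $G_\theta$ in place of $G$.

The regimes are controlled by two numbers,
\be
a=\frac{\ep r}{B_r}=\Big(\frac r{R_2}\Big)^{1-1/\gamma},\qquad
h=\frac{\lambda}{B_r}=\Big(\frac{R_1}{r}\Big)^{1/\gamma},\qquad B_r=\nu r^{1/\gamma}.
\ee
Here $R_1=(\lambda/\nu)^\gamma$ and $R_2=(\nu/\ep)^{\gamma\beta}$ are the crossover sizes of \cite{SHS}, with $\lambda$ in place of $\lambda+1$. We call \emph{window} the range in which $a+h$ is bounded. The size $r$ exceeds its mean $\lambda/\ep$ exactly when $a>h$. The law $p_\lambda(r)$ is given for all $\lambda$ by (\ref{size}) and (\ref{left}) below, so that the joint law reduces to $p(g|r)$.

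Our main result concerns the outside of the window. Define a variable $\widehat H$ as follows.

(i) If $\lambda\ge\ep r$, let $\theta\in(0,1]$ be the unique solution of
\be
n_\theta=1-\frac{\lambda\theta}{r},\qquad\text{and set}\qquad \Pr(\widehat H\le g)=\exp(-\lambda\theta q_g^\theta). \label{tilt}
\ee

(ii) If $\lambda<\ep r$, let $\Delta=\ep r-\lambda$ and set
\be
\Pr(\widehat H\le g)=e^{-\lambda q_g}\sum_{j=1}^{g}(1-n)\,n^{j-1}e^{-\Delta q_{g-j}}. \label{cond}
\ee
Equivalently, $\widehat H=\max(H_\lambda,\,J+H_\Delta)$, where the three variables are independent and $\Pr(J=j)=\ep n^{j-1}$ for $j\ge1$.

\begin{theorem}\label{T1}
For every $\delta>0$ there is a number $r_0$, depending only on $\delta$, $n_0$ and $p_\mu$, such that
\[
\sum_{g}\big|p(g|r)-\Pr(\widehat H=g)\big|\le\delta
\]
for all $n\in[n_0,1]$, all $\lambda>0$ and all $r\ge r_0$ for which $a+h\ge r_0$.
\end{theorem}

Close to criticality, (\ref{cond}) takes a closed form. Suppose that $n\to1$, $r/R_2\to\infty$, $\lambda<\ep r$ and $\lambda/(\ep r)\to\rho\in[0,1]$. Then
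\be
\Pr\Big(H\ln\frac1n-\ln\frac r{R_2}\le x\ \Big|\ R=r\Big)\to
e^{-\rho e^{-x}}\,E_2\big((1-\rho)e^{-x}\big), \label{E2}
\ee
where $E_2(y)=\int_1^\infty e^{-yt}t^{-2}dt$. This is the Gumbel law for $\rho=1$. For $\rho=0$, it is the law of the sum of a Gumbel variable and an independent exponential variable.

To describe the window, let $\varphi$ be the stable density with $\int e^{-sx}\varphi(x)dx=e^{s^\gamma}$. It is positive and continuous, and $\varphi(x)\sim x^{-1-\gamma}/\Gamma(-\gamma)$ as $x\to+\infty$ \cite{Zol}. Given $a_0,h_0\ge0$, define $W=W(x,s)$ and $k(y,x)$, for $x>0$ and $s\ge0$, by
\be
\int_W^\infty\frac{dv}{a_0v+v^\gamma-s}=x,\qquad
\int_0^\infty e^{-sy}k(y,x)\,dy=(a_0W+W^\gamma-s)\,e^{-h_0W}, \label{W}
\ee
where $W$ lies above the nonnegative zero of the denominator.

\begin{theorem}\label{T2}
Let $r\to\infty$, $a\to a_0<\infty$ and $h\to h_0<\infty$, and put $\tau=r/B_r$. Then (\ref{W}) defines a function $k$ that is continuous in $y$, the ratio $k(1,x)/\varphi(a_0-h_0)$ is a probability density in $x$, and
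\[
\int_0^\infty\Big|\tau\,p\big(\lceil\tau x\rceil\,\big|\,r\big)-\frac{k(1,x)}{\varphi(a_0-h_0)}\Big|\,dx\to0 .
\]
\end{theorem}

Every sequence of parameters with $r\to\infty$ has a subsequence to which Theorem \ref{T1} or Theorem \ref{T2} applies. Our last result reverses the conditioning.

\begin{theorem}\label{T3}
Let $g\to\infty$, $\ep g\to\infty$ and $\lambda/g^\beta\to0$. Put $\ell=\ep^{-1}(\gamma\nu^\gamma g/n)^\beta$, and let $\chi$ be the one-sided stable density with Laplace transform $\exp(-s^{\gamma-1})$. Then
\[
\sup_r\big|\ell\,\Pr(R=r\,|\,H=g)-\chi(r/\ell)\big|\to0 .
\]
\end{theorem}

At $n=1$, the convergence in distribution contained in Theorem \ref{T2} corresponds to the results of \cite{Duquesne,CP}. At fixed $n<1$ and fixed $\lambda$, formula (\ref{cond}) is the law suggested by the tree structure found in \cite{Kort,Stufler}. To our knowledge, the uniform statement of Theorem \ref{T1}, the law (\ref{E2}), the off-critical local law of Theorem \ref{T2}, and Theorem \ref{T3} are new. The remaining sections contain the proofs.

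\section{General formulation}

Limits are taken along arbitrary sequences of admissible parameters, so that every limit statement is uniform, and we may pass to subsequences. The letters $c,C$ denote positive constants. They may depend on $p_\mu$, on $n_0$, and on any bound $K$ assumed on the parameters. We write $x\asymp y$ for $cy\le x\le Cy$, and $O_P(y)$ for a variable whose ratio to $y$ is tight.

\subsection{Generating functions and survival probabilities}

We have $G(w)=\E e^{-\Phi(1-w)}$, and we put $\psi(y)=G(1-y)-1+y$. Insert (\ref{f}) into $n-G'(1-y)=\E[\Phi(1-e^{-y\Phi})]$ and into the higher derivatives, and rescale $\Phi$ by $|y|$. Dominated convergence gives, as $y\to0$ with ${\rm Re}\,y\ge0$,
\be
G'(1-y)=n-\gamma\nu^\gamma y^{\gamma-1}(1+o(1)),\qquad \psi(y)=\ep y+\nu^\gamma y^\gamma(1+o(1)). \label{exp}
\ee
For $0<v\le1$, it also gives
\be
G''(1-v)\asymp v^{\gamma-2},\qquad G'''(1-v)\le Cv^{\gamma-3},\qquad \psi(v)-\ep v\asymp v^\gamma . \label{der}
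\ee
Moreover $G(0),G'(0)\ge c$. As a function of $x$, the weight $x^ke^{-x}/k!$ is a probability density concentrated around $x=k$. Hence $\Pr(\xi=k)\sim f(k)$, and $\Pr(\xi=k)\asymp k^{-1-\gamma}$ for $k\ge1$.

The recurrence (\ref{q}) reads $q_{g+1}=q_g-\psi(q_g)$, and $q_{g+1}\ge G'(0)q_g$. Write it as $q_{g+1}^{1-\gamma}=n^{1-\gamma}(q_g^{1-\gamma}+e_g)$. By (\ref{exp}) and (\ref{der}), $e_g\asymp1$, and $e_g\sim(\gamma-1)\nu^\gamma/n$ as $q_g\to0$. Iteration gives, for $g\ge1$,
\be
q_g=n^g\Big(1+\sum_{k<g}n^{(\gamma-1)k}e_k\Big)^{-\beta}\asymp n^g\min(g,1/\ep)^{-\beta}\le Cg^{-\beta}. \label{qg}
\ee
If $n\to1$ and $\ep g\to\infty$, the sum is asymptotic to $\nu^\gamma/\ep$, so that
\be
q_g\sim n^g/(\ep R_2). \label{qas}
\ee

For the joint law of a branch we use $\Theta_g(z)=\E[z^T;D\le g]$, which satisfies $\Theta_0=0$ and $\Theta_{g+1}=zG(\Theta_g)$. Put $w_g=1-\Theta_g$, $w_\infty=1-\E z^T$ and $\delta_g=\Theta_g-\Theta_{g-1}$. For $|z|\le1$ and $g\ge1$,
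\begin{gather}
w_g-w_{g+1}=z\psi(w_g)-(1-z)(1-w_g),\qquad z\psi(w_\infty)=(1-z)(1-w_\infty), \label{w}\\
\E[z^R;H=g]=e^{-\lambda w_g}-e^{-\lambda w_{g-1}}. \label{joint}
\end{gather}

\subsection{Renormalized cascades}

Let $\Pr_\theta$ be the law of the cascade with offspring generating function $G_\theta$ and mainshock fertility $\Lambda=\lambda\theta$. Put $u=1-\theta$, $\eta=1-n_\theta$ and $z_\theta=\theta/G(\theta)$. Under $\Pr_\theta$, the probability of a branch is multiplied by $z_\theta^T/\theta$, and that of a cascade by $e^{\lambda u}z_\theta^R$. The law of the cascade given $R=r$ therefore does not depend on $\theta$, as observed by Kennedy \cite{Kennedy}.

We have $dn_\theta/d\theta=G'/G+\theta[G''/G-(G'/G)^2]$, evaluated at $\theta$. The bracket is a variance, hence nonnegative, and (\ref{der}) gives $dn_\theta/d\theta\asymp u^{\gamma-2}$. In particular the solution of (\ref{tilt}) exists and is unique, and
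\be
\eta-\ep\asymp u^{\gamma-1},\qquad 1-z_\theta=\psi(u)/G(\theta)\le Cu\eta . \label{eta}
\ee

Let $\psi_\theta$ be defined from $G_\theta$ as $\psi$ is from $G$. For $\theta\ge1/2$ and $0<v\le1$, we have $\psi_\theta'(v)\ge\eta+cv(u+v)^{\gamma-2}\ge c'v^{\gamma-1}$. For $\theta\le1/2$, we have $\psi_\theta'\ge\eta\ge c$. In both cases $\psi_\theta(v)\ge cv^\gamma$, which implies $q_g^\theta\le Cg^{-\beta}$. Since also $q^\theta_{g+1}\le(1-\eta)q_g^\theta$,
\be
q_g^\theta\le C\eta^\beta e^{-\eta g}\qquad(g\ge1/\eta). \label{qtheta}
\ee

Finally, let $\theta\ge1/2$ and $|t|\le\pi$. Comparing $\xi$ with an independent copy gives $1-|G_\theta(e^{it})|^2\ge G_\theta(0)\,\E_\theta[1-\cos t\xi]$. Keeping the terms $1\le\xi\le\max(1,1/(u+|t|))$, we obtain
\be
|G_\theta(e^{it})|\le\exp[-c\,t^2(u+|t|)^{\gamma-2}]. \label{cf}
\ee

\subsection{Two probabilistic representations}

Let $(\Phi_i,\xi_i)$ be independent copies of $(\Phi,\xi)$, and let $S_k=\xi_1+\dots+\xi_k$. Exploring the cascade one event at a time shows that $R$ is distributed as the first $k\ge0$ with $X+S_k=k$. Let $\Psi$ be a symmetric function of the fertilities of the $r$ aftershocks. The cycle lemma \cite{Dwass,Pitman} states that $\E[\Psi;R=r\,|\,X=k]=(k/r)\,\E[\Psi;S_r=r-k]$. Since $X$ is Poisson,
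\be
\E[\Psi;R=r]=\frac\lambda r\,\E[\Psi;X+S_r=r-1]. \label{cycle}
\ee
For $\Psi=1$, this is the key formula of \cite{SHS}. Similarly, $\Pr(T=k)=\Pr(S_k=k-1)/k$.

The second representation is the size-biased chain \cite{LPP}. The expected sum of a nonnegative functional over the events $v$ of generation $j$ equals $\lambda n^{j-1}$ times its expectation in the following cascade. A chain $v_1,\dots,v_j=v$ descends from the mainshock. The fertilities along the chain are independent, with density $xf(x)/n$ for $v_1,\dots,v_{j-1}$ and density $f$ for $v_j$. In addition, the mainshock and each $v_i$ trigger independent ordinary cascades with their own fertilities. This follows by applying $j$ times the identity $\E[X\,F(X)]=\lambda\E F(X+1)$ for Poisson variables.

\section{Distribution of the total number of aftershocks}

We need the stable approximation of \cite{SHS} with a relative error that is uniform in the parameters. We claim that
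\be
\Pr(X+S_r=r-1)\sim\varphi(a-h)/B_r\qquad(r\to\infty,\ \lambda\ge0,\ a-h\ge-K). \label{llt}
\ee
For a fixed offspring law such estimates are known \cite{DDS}, and the proof below follows the standard argument. Note that $\lambda\le Cr$, that $\sqrt r=o(B_r)$, and that the centered variable $X+S_r-\lambda-nr$ is required to equal $\Delta-1$, where $\Delta=\ep r-\lambda=(a-h)B_r$.

Suppose first that $a-h$ is bounded. By (\ref{exp}), the characteristic function of the centered variable divided by $B_r$ tends to $\exp[(-it)^\gamma]$. By (\ref{cf}), it is at most $e^{-c|t|^\gamma}$ for $|t|\le\pi B_r$. Fourier inversion gives (\ref{llt}). It also shows that $\sup_k\Pr(S_r=k)\le C/B_r$.

Suppose next that $a-h\to\infty$. Then (\ref{llt}) says that the probability is asymptotic to $rf(\Delta)\asymp B_r^{-1}(B_r/\Delta)^{1+\gamma}$. Put $y=\Delta/8$, and consider first the event that all $\xi_i\le y$. Split the centered variable into $X-\lambda$ and the two halves of $S_r-nr$. One of these three parts is at least $\Delta/4$, and a half independent of that part takes any given value with probability at most $C/B_r$.

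Bennett's inequality \cite{Bennett} states that a sum of independent variables bounded above by $y$, with nonpositive means and total second moment at most $V$, is at least $x$ with probability at most $(eV/xy)^{x/y}$. Apply it to $\min(\xi_i-n,y)$, with $V=Cry^{2-\gamma}$ and $x=2y$. This gives the bound $C(B_r/\Delta)^{2\gamma}$ for each half. The fourth moment gives $C(B_r/\Delta)^4$ for $X-\lambda$. Both exponents exceed $1+\gamma$, so this event contributes $o(rf(\Delta))$.

It remains to consider the event that some $\xi_i$, say $\xi_r$, exceeds $y$. Its required value $r-1-X-S_{r-1}$ is $\Delta+O_P(B_r)$, and $\Pr(\xi=k)\le Cf(\Delta)$ for $k>y$. Hence $\Pr(X+S_r=r-1,\ \xi_r>y)\sim f(\Delta)$. The same holds if all other $\xi_i$ are required to be at most $y$, because $r\Pr(\xi>y)\to0$. Summing over the $r$ positions proves (\ref{llt}).

Together with (\ref{cycle}), this gives
\be
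p_\lambda(r)\sim\frac hr\,\varphi(a-h)\quad(a-h\ge-K),\qquad p_\lambda(r)\sim\lambda f(\Delta)\quad(a-h\to\infty). \label{size}
\ee
The case $\lambda=0$ of (\ref{llt}) gives, for all $k\ge1$,
\be
k\Pr(T=k)\ge c\min\big(k^{-1/\gamma},\,\ep^{-1-\gamma}k^{-\gamma}\big). \label{Tlow}
\ee
We shall also need the bound
\be
\sup_{\lambda>0}p_\lambda(r)\le C/r\qquad(a\le K,\ r\text{ large}). \label{sup}
\ee
To prove it, take $u=1/B_r$ and write $\Pr(X+S_r=r-1)=\theta e^{-\lambda u}z_\theta^{-r}\Pr_\theta(X+S_r=r-1)$. Here $z_\theta^{-r}\le C$ by (\ref{eta}), and the last factor is at most $C/B_r$ by (\ref{cf}). Thus $p_\lambda(r)\le Che^{-h}/r$.

\section{Distribution of the number of generations at fixed size}

\subsection{Case of a dominant mainshock}\label{S:main}

Let $r\to\infty$ and $a+h\to\infty$. Assume one of the following:

(A) $|a-h|\le K$ and $\theta=1$;

(B) $h\ge a$ and $\theta$ solves (\ref{tilt}).

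\noindent We show that \emph{under $\Pr_\theta$, conditioning on $R=r$ changes the law of $H$ by $o(1)$ in total variation}. The reason is that the few deepest branches are too small to be affected by the constraint on the size. In case (B), this is the assertion of Theorem \ref{T1}.

Introduce the scales
\[
\tB=\sqrt r\,(u+1/B_r)^{(\gamma-2)/2},\qquad \sigma=\tB/\eta,\qquad N=\eta r/B_r .
\]
Then $c\sqrt r\le\tB\le CB_r$. In both cases $\Lambda\sim\eta r$. Moreover $N\to\infty$: if $\theta\ge1/2$, then $N\ge ch$, and otherwise $\eta\ge c$. Finally $\Lambda\eta^\beta\asymp N^{\gamma\beta}$.

\medskip\noindent\emph{Step 1: $\Pr_\theta(R=r)\ge c/\sigma$.}
By (\ref{cycle}), it suffices to show that $\Pr_\theta(X+S_r=r-1)\ge c/\tB$. In case (A) this is (\ref{llt}).

In case (B) with $uB_r$ bounded, we have $\tB\asymp B_r$. Also $\lambda-\ep r=\lambda u+(\eta-\ep)r\le CB_r$, so that (\ref{llt}) applies. Equation (\ref{tilt}) says that $\theta$ minimizes $\E\theta^{X+S_r-r}$, which equals $1$ at $\theta=1$. Hence $\Pr_\theta(X+S_r=r-1)\ge\Pr(X+S_r=r-1)\ge c/B_r$.

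In case (B) with $uB_r\to\infty$, the variable $X+S_r$ is a sum of $r$ independent copies of $\xi+{\rm Poisson}(\eta)$. Each copy has mean $1$, variance $V_\theta=\eta+\theta\,dn_\theta/d\theta\asymp u^{\gamma-2}$, and third moment at most $Cu^{\gamma-3}$. The Lyapunov ratio is $O((ru^\gamma)^{-1/2})\to0$, so the sum is asymptotically Gaussian. Its characteristic function is at most $\exp[-c\min(|\tB t|^2,|\tB t|^\gamma)]$ for $|t|\le\pi$. This follows from (\ref{cf}) when $\theta\ge1/2$, and from the Poisson term otherwise. Fourier inversion gives $\Pr_\theta(X+S_r=r-1)\sim(2\pi rV_\theta)^{-1/2}\asymp1/\tB$, as required. This also completes (\ref{size}), since $h-a\to\infty$ forces $uB_r\to\infty$:
\be
p_\lambda(r)\sim e^{-\lambda u}z_\theta^{-r}\,\eta\,(2\pi rV_\theta)^{-1/2}\qquad(h-a\to\infty). \label{left}
\ee

\medskip\noindent\emph{Step 2: smoothness of the law of $R$.}
We show that
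\be
|\E_\theta e^{itR}|\le\exp(-c|\sigma t|^{1/\gamma})\qquad(1/\sigma\le|t|\le\pi). \label{smooth}
\ee
The left side equals $e^{-\Lambda d(t)}$, with $d(t)=\E_\theta[1-\cos tT]$. Put $L=1/(|t|+u\eta)$. Then
\[
d(t)\ge c\,t^2L^2\min\big(L^{-1/\gamma},\,\eta^{-1-\gamma}L^{-\gamma}\big).
\]
For large $L$, this follows by keeping the terms $L/2\le T\le L$ and using (\ref{Tlow}), because $z_\theta^T\ge c$ there by (\ref{eta}). For bounded $L$, it follows from the term $T=1$, whose probability is at least $G(0)$.

If $|t|\ge u\eta$, we obtain $\Lambda d(t)\ge c\min(\eta r|t|^{1/\gamma},\,r|t/\eta|^\gamma)$. Since $\sigma\le CB_r/\eta\le Cr$ and $\eta r\ge B_r$, this is at least $c\min(|\sigma t|^{1/\gamma},|\sigma t|^\gamma)$. If $|t|\le u\eta$, the minimum in the bound on $d(t)$ is of order $u^\gamma/\eta$, because $u^{\gamma-1}\le C\eta$. Then $\Lambda d(t)\ge c\,ru^{\gamma-2}t^2/\eta^2\ge c\,\sigma^2t^2$. This proves (\ref{smooth}).

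\medskip\noindent\emph{Step 3: the deep branches are small.}
Fix $M\ge1$, on which the constants $c,C$ will not depend. Let $g_0\ge1$ be the first $g$ with $\Lambda q_g^\theta\le M$. By (\ref{qtheta}), $g_0\le C\eta^{-1}\ln N$. Call a branch \emph{deep} if $D>g_0$. Write $R=R'+R''$, where $R''$ is the total size of the deep branches. Since $X$ is Poisson, the deep branches are independent of the others.

Put $\zeta=e^{-1/\sigma}$, $w=\E_\theta[1-\zeta^T]$ and $v_g=\E_\theta[\zeta^T;D>g]$. Since $\E_\theta T=1/\eta$, we have $w\le1/\tB$. Also $v_0=1-w$, $v_g\le q^\theta_g$, and
\[
\frac{v_{g+1}}{v_g}=\zeta\int_0^1G_\theta'(1-w-xv_g)\,dx,\qquad
\frac{q^\theta_{g+1}}{q^\theta_g}=\int_0^1G_\theta'(1-xq^\theta_g)\,dx .
\]
The function $G'$ is increasing, convex and bounded below on $[0,1]$. The ratio of the first integrand to the second is therefore at least $1-C[G'(\theta)-G'(\theta-\theta w)]$. By (\ref{der}), the bracket is at most
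\[
Cw(u+w)^{\gamma-2}\le C\tB^{-1}(u+1/B_r)^{\gamma-2}=C\tB/r .
\]
The quantities $w$ and $1-\zeta$ are also at most $1/\tB\le C\tB/r$. Multiplying over the generations,
\[
\E_\theta[1-e^{-T/\sigma}\,|\,D>g_0]=1-v_{g_0}/q^\theta_{g_0}\le Cg_0\tB/r\le C(\ln N)/N .
\]
The mean number of deep branches is at most $M$. Hence $\E_\theta\min(1,R''/\sigma)\to0$.

\medskip\noindent\emph{Step 4: decoupling.}
Since $|\E_\theta e^{itR''}|\ge e^{-2M}$, the characteristic function of $R'$ obeys (\ref{smooth}) up to a factor $e^{2M}$. Fourier inversion then gives, for all $k\ge0$,
\[
\big|{\Pr}_\theta(R'=r-k)-{\Pr}_\theta(R'=r)\big|\le Ce^{2M}\sigma^{-1}\min(1,k/\sigma).
\]
Given the deep branches, the probability of $R=r$ is $\Pr_\theta(R'=r-k)$ evaluated at $k=R''$. By Step 3, it differs from its own mean $\Pr_\theta(R=r)$ by $o(1/\sigma)$ in $L^1$. By Step 1 and Bayes' formula, conditioning on $R=r$ thus changes the law of the deep branches by $o(1)$ in total variation. The same is true of $\max(H,g_0)$, which they determine.

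\medskip\noindent\emph{Step 5: the event $H<g_0$.}
Without conditioning, this event has probability $\exp(-\Lambda q^\theta_{g_0-1})\le e^{-M}$.

If $\theta\ge1/2$, then $q^\theta_{g_0}\ge G_\theta'(0)q^\theta_{g_0-1}$ gives $\Pr_\theta(H\le g_0)\le e^{-cM}$. By Step 4, the conditional probability is at most $e^{-cM}+o(1)$.

If $\theta<1/2$, then $\sigma\asymp\sqrt r$. We may assume $g_0\ge2$, since $H=0$ is incompatible with $R=r$. Given $H<g_0$, the number of branches with $T=1$ is Poisson with mean at least $cr$, and is independent of the other branches. Hence $\Pr_\theta(R=r\,|\,H<g_0)\le C/\sqrt r$, and Step 1 gives $\Pr_\theta(H<g_0\,|\,R=r)\le Ce^{-M}$.

Letting $r\to\infty$ and then $M\to\infty$ proves the claim.

\subsection{Case of condensation}

Let $\lambda<\ep r$ and $a\to\infty$. We shall use the relation $B_r\ep^\beta\asymp a^\beta\to\infty$.

Suppose first that $a-h\le K$. By case (A), the conditional law of $H$ is close to the law of $H_\lambda$, so we only need $\Pr(J+H_\Delta>H_\lambda)\to0$. Let $g_1$ be the last $g$ with $\lambda q_g\ge M$, and let $j_1=\lceil M/\ep\rceil$. By (\ref{qg}), $\ep g_1\to\infty$ and $\lambda q_{g_1-j_1}\le C_M$, a constant depending on $M$. Then
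\[
\Pr(J+H_\Delta>H_\lambda)\le\Pr(H_\lambda\le g_1)+\Pr(J>j_1)+\Delta q_{g_1-j_1}\le2e^{-M}+C_M\Delta/\lambda .
\]
Since $\Delta/\lambda\to0$ and $M$ is arbitrary, this case is proved.

Suppose now that $a-h\to\infty$, that is, $\Delta/B_r\to\infty$. Let $\mathcal N$ be the number of aftershocks with fertility above $\Delta/2$. For every $k$, we have $\Pr(\Phi>\Delta/2,\ \xi=k)\le\sup_{x>\Delta/2}f(x)\le Cf(\Delta)$. Therefore (\ref{cycle}) and (\ref{size}) give
\be
\E[\mathcal N(\mathcal N-1);R=r]\le C\lambda r\,\Pr(\Phi>\Delta/2)\,f(\Delta)=o(p_\lambda(r)). \label{second}
\ee

For the first moment we use the size-biased chain. Its weight is $\lambda n^{j-1}=(\lambda/\ep)\Pr(J=j)$, so we give the chain the random length $J$. Let $(R_0,H_0)$ describe the ordinary cascade of the mainshock. Let $Y$ be $J$ plus the total size of the cascades of $v_1,\dots,v_{J-1}$, and let $H_*$ be the last generation that these cascades reach. Put $s=r-R_0-Y$. For any set $\mathcal A$ of integers,
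\be
\E[\mathcal N;R=r,H\in\mathcal A]=\frac\lambda\ep\,\E\int_{\Delta/2}^\infty f(x)\,
\Pr\big(R_x=s,\ \max(H_0,H_*,J+H_x)\in\mathcal A\big)\,dx, \label{first}
\ee
where the inner probability refers to the independent cascade $(R_x,H_x)$ of $v_J$. We need two facts about the outer variables.

The first is that $\ep s/\Delta\to1$ in probability. Truncation at $B_r$ gives $\E|S_r-nr|\le CB_r$, so that $\max_{k\le r}|S_k-nk|=O_P(B_r)$ by Doob's inequality. Since $X+S_r-r=-\Delta+O_P(B_r)$, we have $R_0\le r$ with probability tending to one. The identity $X+S_{R_0}=R_0$ then gives $\ep R_0=\lambda+O_P(B_r)$. Next, let $x_*$ be the total fertility of $v_1,\dots,v_{J-1}$. By (\ref{f}) and $\E J=1/\ep$,
\be
\E\min(1,x_*/y)\le Cy^{1-\gamma}/\ep\qquad(y\ge1). \label{xstar}
\ee
For $y=B_r$ the right side is $O(1/a)$, so $x_*/B_r\to0$ in probability. Given $J$ and $x_*$, the mean of $\ep Y$ is $\ep J+x_*$. Hence $\ep Y=O_P(B_r)$, and $\ep s=\Delta+O_P(B_r)$.

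The second fact is that $H_*$ is negligible. By (\ref{xstar}) with $y=1/q_g$, and by (\ref{qg}),
\[
\Pr(H_*>J+g)\le\E\min(1,x_*q_g)\le C/(\ep g).
\]
Thus $\ep H_*$ is tight. On the other hand $\Delta\ep^\beta\to\infty$, so that $\ep H_\Delta\to\infty$ in probability, by (\ref{q}) and (\ref{qg}).

Now fix the outer variables with $\ep s/\Delta\to1$, and restrict the integral in (\ref{first}) to $|x-\ep s|\le KB_s$. Since $s\le r$, we have $\ep s/B_s\to\infty$. On this range $x\sim\Delta$, so $f(x)\sim f(\Delta)$, and (\ref{size}) gives
\[
\int_{|x-\ep s|\le KB_s}p_x(s)\,dx\sim\ep\int_{-K}^K\varphi(y)\,dy .
\]
Case (A) of Section \ref{S:main} applies to the cascade of $v_J$. Its depth given $R_x=s$ is therefore close in total variation to the unconditioned $H_x$.

The laws of $H_x$ and $H_\Delta$ are in turn within $\vartheta=|x-\Delta|/\max(x,\Delta)\to0$ of each other. Indeed, the smaller cascade is obtained from the larger by deleting each branch with probability $\vartheta$, and its depth is unchanged if the first deepest branch is kept.

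Combining these estimates and letting $K\to\infty$, we find that (\ref{first}) is at least
\[
\lambda f(\Delta)\big[\Pr\big(\max(H_0,J+H_\Delta)\in\mathcal A\big)-o(1)\big],
\]
uniformly in $\mathcal A$. Since $\mathcal N-\mathcal N(\mathcal N-1)\le1$, equations (\ref{second}) and (\ref{size}) yield
\[
\Pr(H\in\mathcal A\,|\,R=r)\ge\Pr(\widehat H\in\mathcal A)-o(1)
\]
for all $\mathcal A$, which is convergence in total variation.

Any sequence with $r\to\infty$ and $a+h\to\infty$ has a subsequence along which $h\ge a$, or $0<a-h\le K$, or $a-h\to\infty$. Theorem \ref{T1} is thus proved.

To deduce (\ref{E2}), put $x=g\ln(1/n)-\ln(r/R_2)$ and $t=j\ln(1/n)$. By (\ref{qas}), $\lambda q_g\to\rho e^{-x}$ and $\Delta q_{g-j}\to(1-\rho)e^{t-x}$. The variable $J\ln(1/n)$ becomes a unit exponential. The sum in (\ref{cond}) therefore tends to
\[
\int_0^\infty e^{-t}\exp[-(1-\rho)e^{t-x}]\,dt=E_2\big((1-\rho)e^{-x}\big).
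\]

\subsection{Case of the window}

We first prove a bound that is valid for all $n\in[n_0,1]$, $g\ge1$ and $|t|\le\pi$:
\be
|\delta_g(e^{it})|\le C\,\delta_g(1)\exp(-c\,g\,\omega^{\gamma-1}),\qquad \omega=\min\big(|t|^{1/\gamma},\,|t|/\ep\big). \label{fourier}
\ee
Let $z=e^{it}$. The second identity in (\ref{w}) shows that either $|w_\infty|\ge1/2$ or $c|t|\le\ep|w_\infty|+C|w_\infty|^\gamma$. Hence $|w_\infty|\ge c\omega$. We also have
\be
|G'(1-y)|\le n-c|y|^{\gamma-1}\qquad(|1-y|\le1). \label{Gp}
\ee
For small $y$, this follows from (\ref{exp}), because $|\arg y^{\gamma-1}|\le(\gamma-1)\pi/2$. For other $y$, it follows from $|G'(1-y)|\le G'(1-{\rm Re}\,y)$ and ${\rm Re}\,y\ge|y|^2/2$.

Put $\Theta_{k,x}=(1-x)\Theta_{k-1}+x\Theta_k$. The recurrence for $\Theta_k$ gives
\be
\frac{\delta_g(z)}{\delta_g(1)}=z^g\prod_{k=1}^{g-1}\frac{\int_0^1G'(\Theta_{k,x}(z))\,dx}{\int_0^1G'(\Theta_{k,x}(1))\,dx}. \label{prod}
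\ee
Every factor has modulus at most $1$, because all series have nonnegative coefficients. This proves (\ref{fourier}) when $g\omega^{\gamma-1}$ is bounded. When $g\omega^{\gamma-1}$ exceeds a large constant, $q_{k-1}\le Cg^{-\beta}$ is a small fraction of $\omega$ for all $k\ge g/2$. Since $|1-\Theta_{k,x}(z)-w_\infty|\le q_{k-1}$, the numerator of such a factor is at most $n-c\omega^{\gamma-1}$ in modulus, by (\ref{Gp}). The denominator is at least $n-Cq_{k-1}^{\gamma-1}$. The factor is thus at most $1-c'\omega^{\gamma-1}$, which proves (\ref{fourier}).

We now work under the assumptions of Theorem \ref{T2}. Take $z=e^{-s/r}$ with $s\ge0$, and put $W_r(x)=B_rw_{\lceil\tau x\rceil}$. We have $q_g\le w_g\le q_g+w_\infty$, and $w_\infty=O(1/B_r)$ by (\ref{w}). Since $\tau^\beta\asymp B_r$ and $\ep\tau=a$, the estimate (\ref{qg}) shows that $W_r$ is bounded on $x\ge x_0$, for each $x_0>0$. It also shows that $\liminf_rW_r(x)\ge cx^{-\beta}$ for $x\le1$. Uniformly on $x\ge x_0$, equations (\ref{w}) and (\ref{exp}) give
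\[
r(w_g-w_{g+1})=a_0W_r+W_r^\gamma-s+o(1),\qquad g=\lceil\tau x\rceil .
\]
This is an Euler scheme with step $1/\tau$. By the Arzel\`a--Ascoli theorem, $W_r$ has locally uniform subsequential limits. Each of them solves
\[
\partial_xW=s-a_0W-W^\gamma,\qquad W(0+)=\infty ,
\]
which is the usual equation for L\'evy trees \cite{DLG}. Its only solution is the function $W$ in (\ref{W}). By (\ref{joint}),
\be
\frac\tau h\,\E\big[e^{-sR/r};H=\lceil\tau x\rceil\big]\to(a_0W+W^\gamma-s)\,e^{-h_0W}. \label{lap}
\ee

The limit is continuous at $s=0$. The corresponding finite measures therefore converge weakly, and their Fourier transforms converge. Let $g\ge x_0\tau$ and $1\le|t|\le\pi r$. Because $a$ is bounded, the value of $\omega$ at $t/r$ is at least $c|t/r|^{1/\gamma}$. Then (\ref{joint}) and (\ref{fourier}) give
\be
\frac\tau h\,\big|\E[e^{itR/r};H=g]\big|\le r|\delta_g(e^{it/r})|\le Cr\delta_g(1)\exp\big(-cx_0|t|^{1-1/\gamma}\big). \label{dom}
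\ee
Here $r\delta_g(1)=r\psi(q_{g-1})$ is bounded. Fourier inversion and dominated convergence show that the limit measure has a continuous density $k(\cdot,x)$, and that
\[
(r\tau/h)\Pr(R=r,\ H=\lceil\tau x\rceil)\to k(1,x).
\]
Dividing by (\ref{size}), we obtain $\tau p(\lceil\tau x\rceil|r)\to k(1,x)/\varphi(a_0-h_0)$ for each $x>0$. The convergence is bounded on $x\ge x_0$.

It remains to check that no mass escapes. For $g\ge\tau$, inversion of (\ref{dom}) gives $p(g|r)\le CB_r\delta_g(1)$. Hence, for $L\ge1$,
\[
\Pr(H>L\tau\,|\,R=r)\le CB_rq_{\lfloor L\tau\rfloor}\le CL^{-\beta}.
\]
At the other end, let $Z_j$ be the size of generation $j$. In the size-biased chain of length $j$, the events off the chain have the total size of a single ordinary cascade with a random mainshock fertility. So (\ref{sup}) gives $\E[Z_j;R=r]\le C\lambda/r$ for $j\le r/2$. On the event $\{R=r,H\le g\}$, the first $g$ generations contain $r$ events. Therefore $r\Pr(R=r,H\le g)\le Cg\lambda/r$, and
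\[
\Pr(H\le x_0\tau\,|\,R=r)\le Cx_0 .
\]
The pointwise limit is thus a probability density, and Scheff\'e's lemma completes the proof of Theorem \ref{T2}.

\section{Distribution of the size at fixed number of generations}

We now prove Theorem \ref{T3}. Take $z=e^{-s/\ell}$ with $s>0$. Since $\E T=1/\ep$, we have $w_\infty\le s/(\ep\ell)=O(g^{-\beta})$, so that $w_\infty^{\gamma-1}=o(\ep)$. Then (\ref{w}) gives $w_\infty\sim s/(\ep\ell)$, that is,
\[
\gamma\nu^\gamma w_\infty^{\gamma-1}/n\sim s^{\gamma-1}/g .
\]
Both $\lambda w_\infty$ and $\lambda q_{g-1}$ tend to zero. By (\ref{joint}), $\Pr(H=g)\sim\lambda\delta_g(1)$ and $\E[z^R|H=g]\sim\delta_g(z)/\delta_g(1)$.

We evaluate this ratio with (\ref{prod}). First, $z^g\to1$, because $g/\ell\le Cg^{1-\beta}$ and $\beta>1$. Second, $0\le\Theta_{k,x}(1)-\Theta_{k,x}(z)\le w_\infty$, so every factor is $1-O(w_\infty^{\gamma-1})=1-O(1/g)$. Third, fix $x_0>0$ and let $k\ge x_0g$. Then (\ref{qg}) and $\ep g\to\infty$ give $q_{k-1}=o(g^{-\beta})=o(w_\infty)$. By (\ref{exp}), each such factor equals $1-s^{\gamma-1}(1+o(1))/g$. Letting $x_0\to0$, we obtain
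\[
\E[e^{-sR/\ell}\,|\,H=g]\to\exp(-s^{\gamma-1}).
\]
Finally, $g\,\ell^{-(1-1/\gamma)}\asymp(\ep g)^{1-1/\gamma}\to\infty$ and $g(\ep\ell)^{1-\gamma}\asymp1$. Hence (\ref{joint}) and (\ref{fourier}) give, for $|t|\le\pi\ell$,
\[
\big|\E[e^{itR/\ell}\,|\,H=g]\big|\le C\exp\big[-c\min(|t|^{1-1/\gamma},|t|^{\gamma-1})\big].
\]
This bound is integrable, and Fourier inversion proves Theorem \ref{T3}.

\section{Concluding remarks}

Matching the two power laws (\ref{old}) suggests the relation $g\sim r^{1-1/\gamma}$. Theorem \ref{T2} confirms it in the window $R_1\lesssim r\lesssim R_2$ and gives the fluctuations around it. Outside the window, Theorem \ref{T1} replaces it by the depth of an unconditioned subcritical cascade, with or without one added event. Beyond $R_2$, the depth of a sequence with a small mainshock grows only as $\ln(r/R_2)/\ln(1/n)$. For $\gamma=1.25$, the exponent $0.2$ thus crosses over to a logarithm at a size proportional to $(1-n)^{-5}$.

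A power law fitted over a fixed range of sizes should then have an exponent that depends on $n$. This agrees qualitatively with the simulations of \cite{Baro}, although these concern the mean leaf depth and we have treated the maximal depth.

Away from criticality, the two conditionings are not inverse to each other. The typical way to be large is to contain one very fertile event, which gives $g\propto\ln r$. The typical way to be deep is to contain a long chain of size-biased events, which gives $r\propto g^{1/(\gamma-1)}$. A relation between size and depth measured in a catalog therefore depends on which of the two variables is used to select the clusters.

Our results are asymptotic. We have not estimated the rate of convergence, and convergence in total variation does not give relative accuracy in the far tails of $p(g|r)$. The exponent $\gamma$ is fixed in $(1,2)$, and the boundary values $\gamma=1$ and $\gamma=2$, as well as an upper magnitude cutoff, are not treated here.

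\end{document}
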